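\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newtheorem{assume}{Assumption}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ox}{\otimes}

\begin{document}
\title[Metrics with a given positive Ricci tensor]{Metrics with a given positive
Ricci tensor, twisted Dirac operators and special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C27, 53C29}

\begin{abstract}
Given a closed manifold with positive Ricci curvature and special holonomy, we
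determine all Riemannian metrics having the same Ricci tensor. In particular,
on a Fano manifold every metric whose Ricci tensor is that of a Ricci positive
K\"ahler metric is itself K\"ahler, hence one of the metrics provided by Yau's
theorem. We also show that a closed strictly convex hypersurface of Euclidean
space is determined by its Ricci tensor up to scale. Near such a hypersurface,
and near any Ricci positive K\"ahler metric with $b_2=1$, every symmetric
tensor close to the Ricci tensor has a constant multiple which is again a Ricci
tensor. Neither the Einstein condition nor any symmetry is assumed. The proofs
rest on writing the square of a twisted Dirac operator in terms of the
prescribed tensor.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
This paper studies by spinorial methods the question, investigated by
D.~DeTurck and N.~Koiso \cite{DK}, to what extent the Ricci tensor of a closed
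manifold determines its metric. R.~Hamilton \cite{Ham} showed that only
multiples of the round metric have the Ricci tensor of the round sphere.
DeTurck and Koiso proved that the Ricci tensor of a positive Einstein metric
with non negative sectional curvature determines the Levi-Civita connection
(see \cite{KSTM} for a variant, again with non negative sectional curvature).
In the opposite direction, Yau's theorem \cite{Yau} produces one K\"ahler
metric with prescribed Ricci form in \emph{every} K\"ahler class, so that
uniqueness fails as soon as $b_2>1$. This leaves the problem of whether the
equation
\[
 \Ric(g)\ =\ T,\qquad T\ =\ \rho(\,\cdot\,,J\,\cdot\,),\qquad
 0<\rho\in 2\pi c_1(X),
\]
on a Fano manifold $X$ has any solution besides Yau's. The theorem of DeTurck
and Koiso answers this for Hermitian symmetric spaces. Its curvature hypothesis
is satisfied by no other K\"ahler--Einstein metric \cite{Gray}.

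In the first part of the paper, we show that there are no further solutions,
and we solve the same problem for all special holonomy groups. We twist the
spinor bundle of the unknown metric $g$ with a bundle whose curvature $F$ is
adapted to $T$ and independent of $g$. The square of the Dirac operator then
takes the form
\[
 D^2\ =\ \nabla^*\nabla+\frac14\,(\Scal_g-\tr_gT)
 +\frac14\sum_{a,b}c(e^a)^*c(e^b)\,\Theta(e_a,e_b),\qquad \Theta\ :=\ T-2F .
\]
The second term vanishes on solutions, and the sign of the third is governed by
the Hermitian form $\Theta$, which does not involve $g$. For K\"ahler and
quaternionic K\"ahler manifolds, $\Theta$ is a positive multiple of a
projection. The outcome is Theorem~\ref{holonomy}: if $g_0$ has positive Ricci
curvature and each of its de Rham factors is K\"ahler, quaternionic K\"ahler or
symmetric, then the metrics with the Ricci tensor of $g_0$ arise by changing the
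K\"ahler class and rescaling the other factors, and in no other way. We also
find that $\rho(\,\cdot\,,J\,\cdot\,)$ is never a Ricci tensor if $J$ is
compatible with $\rho$ but not integrable (Theorem~\ref{rigidity}).

In the second part, we leave special holonomy. For a strictly convex
hypersurface of $\R^{n+1}$, the form $\Theta$ is a sum of squares, and
Hamilton's uniqueness theorem extends from the sphere to all these hypersurfaces
(Theorem~\ref{convex}). We then turn to existence. Solutions of $\Ric(g)=cT$
have been constructed near certain Einstein metrics by Hamilton \cite{Ham},
DeTurck \cite{DeT85} and Delano\"e \cite{Del}, and near metrics with parallel
Ricci tensor by Delay \cite{Delay}. For invariant metrics on homogeneous spaces,
see \cite{LW} and the survey \cite{BP}. The difficulty is to find the kernel of
the linearized Ricci operator. Our formula yields this kernel although the Ricci
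tensor is not parallel (Proposition~\ref{kernel}), and local solvability follows
(Theorem~\ref{existence}). We finish with some examples.

The analytic method comes from the comparison theory of scalar curvature. The
closest earlier work is that of S.~Goette and U.~Semmelmann \cite{GS}, who build
on \cite{Hit} and \cite{Mor}. They show that equality in Hitchin's estimate for
a spin$^c$ Dirac operator with non degenerate curvature forces the metric to be
K\"ahler; Remark~\ref{GSremark} explains how this overlaps with
Theorem~\ref{rigidity}. The twisting bundles themselves are known: in the
quaternionic case from Salamon \cite{Sal}, and for hypersurfaces from Llarull
\cite{Lla} and Li, Su and Wang \cite{LSW}. The comparison theorems in
\cite{GS,Lla,LSW} assume that one metric is larger than the other. No such
relation is available for two metrics with the same Ricci tensor, and the
positivity of $\Theta$ takes its place. To our knowledge, the consequences for
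the Ricci equation are new.

\section{Twisted Dirac operators adapted to a symmetric tensor}\label{dirac}
\subsection{The form $\Theta$ and the square of the Dirac operator}
Let $M^n$ be a closed, connected, oriented manifold and $T$ a positive definite
symmetric $2$-tensor on $M$. All data are smooth. For a Riemannian metric $g$,
set
\[
 u_g\ :=\ \Scal_g-\tr_gT .
\]
The $\C$-bilinear extension of the metric to covectors is again denoted by $g$.
Covectors act on the spinor bundle $S_g$ with
$c(\alpha)c(\beta)+c(\beta)c(\alpha)=-2g(\alpha,\beta)$.

Consider a Hermitian bundle $V$ with a unitary connection of curvature $F$. As
usual for spin$^c$ structures, $S_g$ and $V$ need only exist locally and up to
a common sign, so that $S_g\ox V$ is globally defined. The positive square root
of the endomorphism relating two metrics identifies their orthonormal frame
bundles. We may therefore regard $S_g\ox V$ as a fixed Hermitian bundle whose
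Clifford multiplication and connection $\nabla$ depend smoothly on $g$, while
$F$ does not depend on $g$.

Let $e_a$ be any real frame with dual frame $e^a$. We define a Hermitian form on
$T_{\C}M\ox V$ by
\[
 \Theta(\xi,\xi)\ :=\ \sum_{a,b}\big\langle
 \big(T(e_a,e_b)-2F(e_a,e_b)\big)\xi^b,\ \xi^a\big\rangle,
 \qquad \xi=\sum_b e_b\ox\xi^b .
\]
We also view $\Theta$ as a bundle map $T_{\C}M\ox V\to T^*_{\C}M\ox V$, and we
extend it by the identity of $S_g$. For a section $\psi$ of $S_g\ox V$, put
\[
 \xi_\psi\ :=\ \sum_b e_b\ox c(e^b)\psi,\qquad \Lambda\psi\ :=\ \Theta\,\xi_\psi .
\]

\begin{assume}\label{ass}
Throughout this section, we suppose the following.
\begin{enumerate}
\item The form $\Theta$ is non negative and has constant rank.
\item The connection of $V$ is the member $s=0$ of a smooth family of unitary
connections with curvature $(1-s^2)F$, where $s$ runs through $[-1,1]$ or just
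through $\{0\}$. For every metric $g$, at least one of the corresponding Dirac
operators $D^s_g$ on $S_g\ox V$ has a non trivial kernel.
\end{enumerate}
\end{assume}
\noindent
By (1), we have $|\Lambda\psi|^2\le C\,\Theta(\xi_\psi,\xi_\psi)$ for a constant
$C$. Moreover, a smooth linear map that vanishes on $\ker\Theta$ factors
smoothly through $\Theta$.

\begin{thm}\label{square}
If $D^s_g\psi=0$, then
\begin{equation}\label{int}
 \int_M\Big(4|\nabla\psi|^2+(1-s^2)\,\Theta(\xi_\psi,\xi_\psi)
 +s^2\,\tr_gT\,|\psi|^2\Big)dv_g\ =\ -\int_M u_g\,|\psi|^2\,dv_g .
\end{equation}
\end{thm}
\begin{proof}
The Schr\"odinger--Lichnerowicz formula \cite[Thm.~II.8.17]{LM} reads
\[
 (D^s_g)^2\ =\ \nabla^*\nabla+\frac14\Scal_g
 +\frac{1-s^2}{2}\sum_{a,b}c(e^a)c(e^b)F(e_a,e_b).
\]
Since $c(e^a)$ is skew adjoint and $-\sum T(e_a,e_b)c(e^a)c(e^b)=\tr_gT$, we have
\[
 \Theta(\xi_\psi,\xi_\psi)\ =\ \tr_gT\,|\psi|^2
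 +2\sum_{a,b}\langle c(e^a)c(e^b)F(e_a,e_b)\psi,\psi\rangle .
\]
Substitute this into the first formula, pair with $\psi$ and integrate.
\end{proof}

\begin{cor}\label{parallel}
If $u_g\ge0$, then $u_g=0$, and for $s=0$ there is a nowhere vanishing section
$\psi$ with $\nabla\psi=0$ and $\Lambda\psi=0$.
\end{cor}
\begin{proof}
Apply \eqref{int} to a non zero harmonic spinor. Every term has to vanish. Hence
$|\psi|$ is a positive constant, $u_g=0$, $s=0$ and $\Lambda\psi=0$.
\end{proof}

\subsection{Infinitesimal solutions}
Denote by $\Ric'$ the linearization of the Ricci operator at a metric $g_0$. The
next statement is the first order analogue of Corollary~\ref{parallel}.

\begin{prop}\label{almost}
Suppose that $\Ric(g_0)=T$ and $\Ric'(k)=0$, and set $g_t=g_0+tk$. Along some
sequence $t\searrow0$, there are sections $\psi_t$ of $S_{g_t}\ox V$ that
converge in $C^1$ to a nowhere vanishing section $\psi_0$ and satisfy
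\[
 \|\nabla\psi_t\|_{C^0}+\|\Lambda\psi_t\|_{C^1}\ =\ o(t).
\]
Here $\nabla$ and $\Lambda$ are formed with $g_t$, and $\nabla$ uses a parameter
value $s_t\to0$.
\end{prop}
\begin{proof}
By assumption $\Ric(g_t)-T=O(t^2)$, hence $u_t:=u_{g_t}=O(t^2)$ uniformly on $M$.
The first variation of the total scalar curvature gives
\[
 \frac{d}{dt}\int_M u_t\,dv_{g_t}\ =\ \int_M\Big\langle T-\Ric(g_t)
 +\frac{u_t}{2}\,g_t,\ k\Big\rangle dv_{g_t}\ =\ O(t^2),
\]
so that $\int u_t\,dv_{g_t}=O(t^3)$. Choose $\psi_t\in\ker D^{s_t}_{g_t}$ with
$L^2$-norm one. Equation \eqref{int} first yields
$\|\nabla\psi_t\|_{L^2}=O(t)$. Let $\mu_t$ be the mean value of $|\psi_t|^2$. By
the $L^1$ Poincar\'e inequality,
\[
 \big\||\psi_t|^2-\mu_t\big\|_{L^1}\ \le\ C\,\big\|d|\psi_t|^2\big\|_{L^1}\ =\ O(t),
\]
and therefore
\[
 \int_M u_t|\psi_t|^2\,dv_{g_t}\ =\ \mu_t\int_M u_t\,dv_{g_t}
 +\int_M u_t\,(|\psi_t|^2-\mu_t)\,dv_{g_t}\ =\ O(t^3).
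\]
A second use of \eqref{int} shows that $s_t$, $\|\nabla\psi_t\|_{L^2}$ and
$\|\Lambda\psi_t\|_{L^2}$ are $O(t^{3/2})$.

Elliptic estimates bound $\psi_t$ in every Sobolev space $H^r$, uniformly in $t$.
For $r>n/2+1$, the interpolation inequality
$\|f\|_{H^r}\le C\|f\|_{L^2}^{3/4}\|f\|_{H^{4r}}^{1/4}$ then shows that
$\nabla\psi_t$ and $\Lambda\psi_t$ are $O(t^{9/8})$ in $C^1$. A subsequence of
$\psi_t$ converges in $C^1$. Its limit is parallel and has $L^2$-norm one, so it
vanishes nowhere.
\end{proof}

\section{The Ricci tensor of manifolds with special holonomy}
\subsection{The twisting bundle and its Casimir operator}
Quaternionic K\"ahler manifolds are always understood to be closed and
connected, of dimension $4m\ge8$ and of positive scalar curvature. They are
Einstein and locally irreducible \cite[Ch.~14]{Besse}.

\begin{assume}\label{setting}
In this and the next subsection, $M=X\times Q_1\times\dots\times Q_p$ and
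$T=T_X\oplus\Ric(g_1)\oplus\dots\oplus\Ric(g_p)$, where:
\begin{enumerate}
\item $(X,J)$ is a closed connected almost complex manifold with non zero Todd
genus, and $T_X=\rho(\,\cdot\,,J\,\cdot\,)$ is symmetric and positive definite
for a closed $2$-form $\rho$ representing $2\pi c_1(X,J)$;
\item $(Q_i,g_i)$ is quaternionic K\"ahler of dimension $4m_i$.
\end{enumerate}
We allow $X$ to be a point, and we allow $p=0$.
\end{assume}
\noindent
Equip the anticanonical bundle $L$ of $X$ with a unitary connection of curvature
$-i\rho$. Write $T_{\C}Q_i=E_i\ox H_i$, where the locally defined bundle $H_i$
has rank two and carries the $\mathfrak{sp}(1)$-part of the Levi-Civita
connection. We set
\[
 V\ :=\ L^{1/2}\ox\Sym^{m_1}H_1\ox\dots\ox\Sym^{m_p}H_p .
\]
The spinor bundle of a quaternionic K\"ahler manifold decomposes as
\begin{equation}\label{spinQ}
 S\ =\ \bigoplus_{r=0}^m\Lambda_0^{m-r}E\ox\Sym^rH
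\end{equation}
(see \cite{KSW}). The element $(-1,-1)\in\mathrm{Sp}(m)\times\mathrm{Sp}(1)$ thus
acts trivially on $S\ox\Sym^mH$, and $S_g\ox V$ is globally defined.

A non zero element $h_i\in H_i^*$ determines a complex structure $I_{h_i}$ on the
tangent space of $Q_i$, whose $(1,0)$-forms are $E_i^*\ox h_i$. These complex
structures fill out the unit sphere of the quaternionic structure. For
$h=(h_1,\dots,h_p)$, we put
\[
 I_h\ :=\ J\oplus I_{h_1}\oplus\dots\oplus I_{h_p},\qquad
 \psi(h)\ :=\ \big(h_1^{m_1}\ox\dots\ox h_p^{m_p}\big)(\psi)\ \in\ S_g\ox L^{1/2}.
\]
If $\psi\neq0$ at a point, then $\psi(h)$ is a non zero polynomial in $h$. In
particular, it is non zero for a dense set of $h$.

\begin{lem}\label{theta}
The form $\Theta$ is non negative and of constant rank. If $\alpha$ has type
$(1,0)$ for $I_h$, then $c(\alpha)\psi(h)$ is a linear function of
$\Lambda\psi$, whose coefficients are smooth in $(\alpha,h)$ and independent of
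$g$.
\end{lem}
\begin{proof}
Neither $T$ nor $F$ has mixed components, so we may treat each factor
separately. We use the metric $T$ to turn $\Theta$ into an endomorphism.

On $X$, we have $F=-i\rho/2$ and $\rho(v,w)=T(Jv,w)$. Hence $\Theta=1-iJ$, which
equals $2$ on $T^{1,0}X$ and $0$ on $T^{0,1}X$.

Consider a quaternionic K\"ahler factor with metric $g_Q$ and $\Ric=\lambda g_Q$,
and let $I_1,I_2,I_3$ be a standard local frame of its quaternionic structure.
The $\mathfrak{sp}(1)$-component of the curvature is \cite[Ch.~14]{Besse}
\[
 -\frac{\lambda}{2(m+2)}\sum_{a=1}^3 g_Q(I_av,w)\,I_a .
\]
If $\sigma_a$ denotes the action of $I_a$ on $\Sym^mH$, it follows that
\[
 \Theta\ =\ 1-\frac1{m+2}\sum_{a=1}^3I_a\ox\sigma_a
 \qquad\text{on }\ E\ox H\ox\Sym^mH .
\]
The Casimir operator $-\sum I_a^2$ acts on $\Sym^rH$ by $r(r+2)$. On the summand
$\Sym^rH$ of $H\ox\Sym^mH$, we thus have
\[
 2\sum_a I_a\ox\sigma_a\ =\ 3+m(m+2)-r(r+2).
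\]
This equals $-2m$ for $r=m+1$ and $2(m+2)$ for $r=m-1$. Consequently, $\Theta$
is $2(m+1)/(m+2)$ on $E\ox\Sym^{m+1}H$ and zero on $E\ox\Sym^{m-1}H$.

Finally, $c(\alpha)\psi(h)$ is the contraction of $\xi_\psi$ with
$\alpha\ox h_1^{m_1}\ox\dots\ox h_p^{m_p}$. This contraction vanishes on
$\ker\Theta$, because $(1,0)$-forms annihilate $T^{0,1}X$ and $h_i^{m_i+1}$
annihilates the summand $\Sym^{m_i-1}H_i$.
\end{proof}

\begin{lem}\label{index}
For every metric $g$, the Dirac operator on $S_g\ox V$ has non zero index. Hence
Assumption~\ref{ass} holds with the single parameter value $s=0$.
\end{lem}
\begin{proof}
The index is independent of $g$ and multiplicative. The factor $X$ contributes
its Todd genus. For a quaternionic K\"ahler factor the result goes back to
\cite{Sal}; we recall a short argument, using the metric $g_Q$.

By \eqref{spinQ}, the bundle $S\ox\Sym^mH$ contains $\Sym^mH\ox\Sym^mH$, so it
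has a non zero parallel section. On the other hand, $u=0$ for this metric. By
\eqref{int} and Lemma~\ref{theta}, every harmonic spinor therefore satisfies
$c(\alpha)\psi(h)=0$ for all $\alpha\in E^*\ox h$. Thus $\psi(h)$ lies in the
line of pure spinors belonging to $I_h$. All $I_h$ induce the same orientation,
so all harmonic spinors have the same chirality. As the kernel is non trivial,
so is the index.
\end{proof}

\subsection{Pure spinors and rigidity}
Fix a point $x$ and an element $h$ over $x$. Extend each $h_i$ to a local section
whose covariant derivative vanishes at $x$. Then $\varphi:=\psi(h)$ is a local
section of $S_g\ox L^{1/2}$ with $\nabla\varphi=(\nabla\psi)(h)$ at $x$. For
local $(1,0)$-forms $\alpha,\beta$ of $I_h$, the Clifford relations give
\begin{align}
 -2g(\alpha,\beta)\,\varphi\ &=\ c(\alpha)c(\beta)\varphi+c(\beta)c(\alpha)\varphi,
 \label{p1}\\
 -2g(\nabla^g_v\alpha,\beta)\,\varphi\ &=\ c(\nabla^g_v\alpha)c(\beta)\varphi
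 +c(\beta)\big[\nabla_v(c(\alpha)\varphi)-c(\alpha)\nabla_v\varphi\big].
 \label{p2}
\end{align}
By Lemma~\ref{theta}, the right-hand sides at $x$ are controlled by
$\nabla\psi$, $\Lambda\psi$ and the first derivatives of $\Lambda\psi$. We shall
also need the familiar algebraic fact behind the uniqueness of the Obata
connection.

\begin{lem}\label{obata}
Let $B$ be a symmetric vector valued bilinear map such that every
$B_v=B(v,\,\cdot\,)$ commutes with two anticommuting complex structures
$I_1,I_2$. Then $B=0$.
\end{lem}
\begin{proof}
By symmetry, $B$ is complex bilinear for both structures. Hence
$B(I_1v,I_2w)$ equals both $I_1I_2B(v,w)$ and $I_2I_1B(v,w)$.
\end{proof}

\begin{thm}\label{rigidity}
Under Assumption~\ref{setting}, the following conditions on a Riemannian metric
$g$ are equivalent:
\begin{enumerate}
\item $\Scal_g\ge\tr_gT$;
\item $\Ric(g)=T$;
\item $J$ is integrable and $g=g_X\oplus c_1g_1\oplus\dots\oplus c_pg_p$, where
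the $c_i$ are positive constants and $g_X$ is a K\"ahler metric on $(X,J)$ with
Ricci form $\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
Only the implication from (1) to (3) requires an argument. By
Corollary~\ref{parallel}, $u_g=0$ and there is a nowhere vanishing parallel
section $\psi$ with $\Lambda\psi=0$.

Choose $h$ over $x$ with $\psi(h)\neq0$ and extend it as above. By \eqref{p1},
the $(1,0)$-forms of $I_h$ are isotropic for $g$. This means that $I_h$ is skew
symmetric for $g$. These forms make up a maximal isotropic subspace, so
\eqref{p2} shows that $\nabla^g_v\alpha$ has type $(1,0)$ at $x$. In other words,
$\nabla^gI_h=0$ at $x$.

Let $\widehat\nabla$ be the product of a connection on $X$ preserving $J$ with
the Levi-Civita connections of the $g_i$, and put $B=\nabla^g-\widehat\nabla$.
Since $\widehat\nabla I_h=0$ at $x$, we obtain $[B_v,I_h]=0$. By density, every
$I_h$ is skew symmetric for $g$ and commutes with all $B_v$. Each $I_{h_i}$ may
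be replaced by its negative. Taking sums and differences, we see that $J$ and
each $I_{h_i}$, extended by zero, have these two properties as well.

Their squares are, up to sign, the projections onto $TX$ and $TQ_i$. These
projections are therefore symmetric and parallel for $g$. Hence $g$ is a product
metric for the given decomposition of $M$. On the first factor, $J$ is orthogonal
and parallel, so $g_X$ is K\"ahler. On $Q_i$, the tensor $B$ is the difference of
two torsion free connections, and it vanishes by Lemma~\ref{obata}. By
irreducibility, the metric on $Q_i$ is a constant multiple of $g_i$.

The condition $u_g=0$ now reduces to $\Scal_{g_X}=\tr_{g_X}T_X$. The Ricci form of
$g_X$ is $\rho+i\partial\bar\partial f$ for some function $f$. Taking the trace
gives $\Delta f=0$, so $f$ is constant.
\end{proof}

\begin{NB}\label{GSremark}
For $p=0$, one can also deduce that $g$ is K\"ahler from \cite[Thm.~1.9]{GS}. That
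theorem assumes $\Scal_g\ge2\|\rho\|_g$, where $\|\rho\|_g$ is the sum of the
absolute values of the coefficients of $\rho$ in its normal form. The link is the
inequality $\tr_gT\ge2\|\rho\|_g$, which holds for \emph{every} metric $g$. The
form of the argument given here covers the quaternionic factors at the same time,
and it can be linearized.
\end{NB}

\subsection{Symmetric factors and the classification}
For symmetric factors, we adapt the harmonic map argument of \cite{Ham,DK}. Let
$\beta_g=\delta_g+\frac12\,d\,\tr_g$ be the Bianchi operator. Since $T$ is itself
a metric, we can form the vector field
\[
 W\ =\ W(g,T)\ :=\ \tr_g\big(\nabla^g-\nabla^T\big).
\]
The formula for the Christoffel symbols of $T$ gives
\begin{equation}\label{W}
 \beta_gT\ =\ T(W,\,\cdot\,).
\end{equation}
If $\Ric(g)=T$, the Bianchi identity thus says that $W=0$, i.\,e., that the
identity map from $(M,g)$ to $(M,T)$ is harmonic.

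\begin{lem}\label{split}
Let $(Y,g_Y)$ be an irreducible symmetric space of compact type, and let $T'$ be
positive definite on a closed connected manifold $M'$. If a metric $g$ on
$Y\times M'$ satisfies $\Ric(g)=\Ric(g_Y)\oplus T'$, then $g=c\,g_Y\oplus g'$
with $c>0$ constant and $\Ric(g')=T'$.
\end{lem}
\begin{proof}
The metric $T_Y:=\Ric(g_Y)$ has non negative sectional curvature and is equal to
its own Ricci tensor. As $T$ is a product metric, the projection
$\pi:(Y\times M',g)\to(Y,T_Y)$ is harmonic.

Let $y_a$ be the non zero eigenvalues of $\pi^*T_Y$ with respect to $g$. The
images of the eigenvectors form an orthogonal basis of $TY$. If $K_{ab}\ge0$ are
the sectional curvatures of its coordinate planes, then $\sum_{b}K_{ab}=1$, with
$K_{aa}:=0$. The Bochner formula for harmonic maps gives
\begin{align*}
 0\ &=\ \int\Big(|\nabla d\pi|^2+\langle\Ric(g),\pi^*T_Y\rangle_g
 -\sum_{a,b}K_{ab}\,y_ay_b\Big)dv_g\\
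 &=\ \int\Big(|\nabla d\pi|^2+\langle T',\pi^*T_Y\rangle_g
 +\frac12\sum_{a,b}K_{ab}(y_a-y_b)^2\Big)dv_g .
\end{align*}
All three terms are non negative, hence zero. The vanishing of the second means
that $TY$ and $TM'$ are orthogonal. The vanishing of the first shows that
$\pi^*T_Y$ and its kernel $TM'$ are parallel. So $g$ is a product, and its first
factor has the Levi-Civita connection of $g_Y$. Irreducibility finishes the proof.
\end{proof}

\begin{thm}[The classification for special holonomy]\label{holonomy}
Let $(M,g_0)$ be closed and simply connected with $\Ric(g_0)>0$, and suppose that
each de Rham factor is K\"ahler, quaternionic K\"ahler or symmetric. Let $(X,J)$
be the product of the K\"ahler factors, $\rho$ its Ricci form, and
$(M_1,g_1),\dots,(M_l,g_l)$ the remaining factors. Then a Riemannian metric $g$
satisfies $\Ric(g)=\Ric(g_0)$ if and only if
\[
 g\ =\ g_X\oplus c_1g_1\oplus\dots\oplus c_lg_l ,
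\]
where the $c_j$ are positive constants and $g_X$ is a K\"ahler metric on $(X,J)$
with Ricci form $\rho$. The solutions correspond bijectively to the points of
$\mathcal K(X)\times\R_+^l$, where $\mathcal K(X)$ is the K\"ahler cone.
\end{thm}
\begin{proof}
Remove the symmetric factors among the $M_j$ one at a time by Lemma~\ref{split}.
The manifold $X$ is Fano, so its Todd genus is $1$ by Kodaira vanishing. Hence
Theorem~\ref{rigidity} applies to what remains. By \cite{Yau}, each K\"ahler class
contains exactly one metric with Ricci form $\rho$.
\end{proof}
\noindent
By Berger's holonomy theorem \cite[Ch.~10]{Besse}, the hypothesis only excludes non
symmetric factors of dimension $d\ge3$ with holonomy $\mathrm{SO}(d)$. If $M$ is
not simply connected, the theorem applies to its universal covering, which is
compact. In the irreducible case, we obtain:

\begin{cor}\label{irreducible}
Let $(M^n,g_0)$ be closed, simply connected and irreducible, with $\Ric(g_0)>0$ and
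holonomy group different from $\mathrm{SO}(n)$. Then $g_0$ is determined up to scale
by its Ricci tensor, unless it is K\"ahler with $b_2(M)>1$. In that case, the
solutions form a family of dimension $b_2(M)$, and all of them are K\"ahler.
\end{cor}
\begin{proof}
It suffices to add that $H^2(X,\R)=H^{1,1}(X,\R)$ for a Fano manifold $X$.
\end{proof}

\begin{NB}
Proofs of the LeBrun--Salamon conjecture, by which our quaternionic K\"ahler
factors are symmetric, have recently been announced \cite{OAI,HLW}. We do not use
them.
\end{NB}

\section{Convex hypersurfaces}\label{hyper}\noindent
Let $M^n\subset\R^{n+1}$, $n\ge3$, be a closed connected hypersurface whose shape
operator $A$ is positive definite. It is diffeomorphic to $S^n$. Denote by $g_0$
the induced metric, by $S_0$ its spinor bundle and by $\gamma$ the Clifford
multiplication of $S_0$; we identify vectors and covectors through $g_0$ in the
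argument of $\gamma$. We take $T=\Ric(g_0)$, and $V=S_0^+$ for even $n$, $V=S_0$
for odd $n$. The operators $\gamma(v)$ and $c(\alpha)$ act on different factors of
$S_g\ox S_0$.

\begin{lem}\label{thetaconvex}
Assumption~\ref{ass} holds, and $\ker\Theta$ consists of the elements
$\sum_i e_i\ox\gamma(e^i)\chi$.
\end{lem}
\begin{proof}
Let $e_i$ be orthonormal principal directions with principal curvatures
$\kappa_i>0$, and write $\gamma_i=\gamma(e_i)$. By the Gauss equation, $T$ is
diagonal with $T(e_i,e_i)=\sum_{j\neq i}\kappa_i\kappa_j$, and
$F(e_i,e_j)=-\frac12\kappa_i\kappa_j\gamma_i\gamma_j$ for $i\neq j$. Therefore
\[
 \Theta(\xi,\xi)\ =\ \sum_{i\neq j}\kappa_i\kappa_j
 \big(|\xi^i|^2-\langle\gamma_j\xi^j,\gamma_i\xi^i\rangle\big)
 \ =\ \sum_{i<j}\kappa_i\kappa_j\,\big|\gamma_i\xi^i-\gamma_j\xi^j\big|^2 .
\]
This proves part (1) of the assumption and the description of the kernel.

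For even $n$, the index of the Dirac operator twisted by $S_0^+$ is
$\pm\chi(M)/2=\pm1$, and we only need $s=0$.

For odd $n=2q-1$, we use spectral flow, as in \cite{LSW}. Consider the $1$-form
$\theta=\gamma(A\,\cdot\,)$ and add $s\theta/2$ to the connection of $S_0$, with
$s\in[-1,1]$. The Codazzi equation says that $\theta$ is covariantly closed, and
$F=-\frac14\theta\wedge\theta$. Hence the new connection has curvature
$(1-s^2)F$. For $s=\pm1$, we get flat connections on a simply connected manifold,
which are gauge equivalent. The family thus defines a bundle over $M\times S^1$.
By \cite[\S7]{APS}, the spectral flow of $D^s_g$ is, up to sign, the index of the
Dirac operator of $M\times S^1$ twisted by this bundle.

The $\hat A$-class of $M\times S^1$ is $1$, and the curvature of the family is
$(1-s^2)F+\frac12ds\wedge\theta$. So this index is a non zero multiple of
\[
 \int_{-1}^1(1-s^2)^{q-1}ds\cdot\int_M\tr(\theta^n),\qquad
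 \tr(\theta^n)\ =\ n!\,\det A\ \tr(\gamma_1\cdots\gamma_n)\,dv_{g_0}.
\]
As $\gamma_1\cdots\gamma_n$ is a non zero constant scalar and $\det A>0$, the
spectral flow does not vanish. Hence some $D^s_g$ has a kernel.
\end{proof}

\begin{thm}\label{convex}
Let $g_0$ be the metric of a closed strictly convex hypersurface
$M^n\subset\R^{n+1}$, $n\ge3$. If a Riemannian metric $g$ on $M$ satisfies
$\Scal_g\ge\tr_g\Ric(g_0)$, then it is a constant multiple of $g_0$. In
particular, $g_0$ is determined up to scale by its Ricci tensor.
\end{thm}
\begin{proof}
By Corollary~\ref{parallel} and Lemma~\ref{thetaconvex}, $u_g=0$ and there are
sections $\psi$ and $\chi$, with $\psi$ nowhere zero, such that
$c(\alpha)\psi=\gamma(\alpha)\chi$ for every real covector $\alpha$. Taking norms,
we find
\[
 g(\alpha,\alpha)\,|\psi|^2\ =\ g_0(\alpha,\alpha)\,|\chi|^2 .
\]
Thus $g=e^{2f}g_0$ for some function $f$. For such a metric, the equation $u_g=0$
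reads $2\,\delta df=(n-2)|df|^2$. Integration over $M$ shows that $f$ is constant.
\end{proof}
\noindent
Since only an inequality for the scalar curvature was used, neither increasing the
prescribed tensor nor allowing skew symmetric torsion produces new solutions.

\begin{cor}\label{obstruction}
Let $T$ be as in Theorem~\ref{rigidity} or Theorem~\ref{convex}.
\begin{enumerate}
\item If $\Ric(g)\ge T$, then $\Ric(g)=T$. In particular, $cT$ is not a Ricci
tensor for any $c>1$.
\item If a metric connection of some metric $g$ has totally skew symmetric torsion
$\tau$, and the symmetric part of its Ricci tensor is at least $T$, then $\tau=0$
and $\Ric(g)=T$.
\end{enumerate}
\end{cor}
\begin{proof}
The first claim follows by taking the trace. In the second, the scalar curvature
of the connection is $\Scal_g-\frac14\sum|\tau(e_i,e_j)|^2$ for a $g$-orthonormal
frame; see \cite[proof of Thm.~4.1]{Agr}, where this identity is used in the Ricci
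flat case. Hence $u_g\ge\frac14\sum|\tau(e_i,e_j)|^2$, whereas $u_g=0$ by
Corollary~\ref{parallel}.
\end{proof}

\section{The prescribed Ricci curvature equation near these metrics}
\subsection{The kernel of the linearization}

\begin{prop}\label{kernel}
Let $(M,g_0)$ be closed and connected.
\begin{enumerate}
\item If $g_0$ is K\"ahler with $\Ric(g_0)>0$, then $\ker\Ric'$ consists of the
tensors $\eta(\,\cdot\,,J\,\cdot\,)$, where $\eta$ is a real harmonic
$(1,1)$-form.
\item If $g_0$ is quaternionic K\"ahler, or a strictly convex hypersurface as in
Section~\ref{hyper}, then $\ker\Ric'=\R\,g_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Ric'(k)=0$, and take $g_t$ and $\psi_t$ from Proposition~\ref{almost}.

We start with the K\"ahler and quaternionic K\"ahler cases, where $M$ is a single
factor in Assumption~\ref{setting}. Choose $h$ over $x$ with $\psi_0(h)\neq0$ and
extend it as before. Lemma~\ref{theta} and the identities \eqref{p1}, \eqref{p2}
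give
\[
 g_t(\alpha,\beta)\ =\ o(t),\qquad g_t(\nabla^{g_t}_v\alpha,\beta)\ =\ o(t)
 \qquad\text{at }x
\]
for all $(1,0)$-forms $\alpha,\beta$ of $I_h$. The first relation shows that $k$
is $I_h$-invariant at $x$, so that $g_t(\alpha,\beta)=0$ there for all $t$. Let $B$
be the derivative of $\nabla^{g_t}$ at $t=0$. Since $\nabla^{g_0}_v\alpha$ has type
$(1,0)$ at $x$, the second relation becomes $g_0(\alpha\circ B_v,\beta)=0$. This
means $[B_v,I_h]=0$. By density, both conclusions hold for all $h$ and all $x$.

In the quaternionic K\"ahler case, Lemma~\ref{obata} gives $B=0$. So $k$ is
parallel, hence a multiple of $g_0$.

In the K\"ahler case, $k=\eta(\,\cdot\,,J\,\cdot\,)$ for a real $(1,1)$-form
$\eta$, and $g_t$ is Hermitian with fundamental form $\omega_t=\omega_0+t\eta$.
From $\nabla^{g_t}J=O(t^2)$ we get $t\,d\eta=d\omega_t=O(t^2)$, so $\eta$ is closed.
For any closed real $(1,1)$-form $\eta$, the metrics $g_t$ are K\"ahler, and the
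derivative of their Ricci form is $-i\partial\bar\partial\,\tr_{\omega_0}\eta$. It
vanishes if and only if $\eta$ has constant trace, which for a closed $(1,1)$-form
is equivalent to being harmonic. This proves both inclusions in (1).

For a convex hypersurface, Lemma~\ref{thetaconvex} provides bounded sections
$\chi_t$ with $c(\alpha)\psi_t=\gamma(\alpha)\chi_t+o(t)$ for all $g_0$-unit
covectors $\alpha$. Hence $g_t(\alpha,\alpha)|\psi_t|^2=|\chi_t|^2+o(t)$. Comparing
two unit covectors, we see that $k=fg_0$ for some function $f$. Finally,
$0=\tr\,\Ric'(fg_0)=(n-1)\,\delta df$, so $f$ is constant.
\end{proof}

\subsection{Existence of solutions}
Once the kernel is known, we can apply DeTurck's gauge fixing \cite{DeT81,DeT85}.
We include the argument because $\Ric(g_0)$ is not assumed to be parallel. Fix a
H\"older exponent $\nu\in(0,1)$.

\begin{thm}\label{existence}
Let $(M,g_0)$ be a closed connected K\"ahler manifold with $\Ric(g_0)>0$ and
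$b_2(M)=1$, a quaternionic K\"ahler manifold, or a strictly convex hypersurface of
dimension $n\ge3$. For every smooth symmetric tensor $T$ sufficiently close to
$T_0=\Ric(g_0)$ in $C^{2,\nu}$, there are a smooth metric $g$ and a constant $c$
with
\[
 \Ric(g)\ =\ c\,T,\qquad \mathrm{vol}(g)\ =\ \mathrm{vol}(g_0).
\]
The pair $(g,c)$ is unique in a neighbourhood of $(g_0,1)$ in
$C^{2,\nu}\times\R$, and it depends smoothly on $T$.
\end{thm}
\begin{proof}
By Proposition~\ref{kernel}, $\ker\Ric'=\R\,g_0$ in all three cases. With $W(g,T)$
as in \eqref{W}, define
\[
 \Phi(g,c,T)\ :=\ \Ric(g)-cT-\frac12\,\mathcal L_{W(g,T)}\,g .
\]
This is a smooth map from an open subset of $C^{2,\nu}\times\R\times C^{2,\nu}$ to
$C^{0,\nu}$. It is quasilinear elliptic in $g$, with principal part
$-\frac12g^{ab}\partial_a\partial_bg$. In particular, its zeros are smooth if $T$ is
smooth.

If $\Ric(g)=cT$ with $c>0$, then $W=0$ by \eqref{W}, and so $\Phi=0$. Conversely,
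suppose that $\Phi=0$. We apply $\beta_g$ and use \eqref{W} together with the
identity $\beta_g(\mathcal L_Wg)=\nabla^*\nabla W-\Ric(g)W$. This gives
\[
 \nabla^*\nabla W+\big(2cT-\Ric(g)\big)W\ =\ 0 .
\]
Near $(g_0,1,T_0)$, the tensor $2cT-\Ric(g)$ is positive definite. Hence $W=0$ and
$\Ric(g)=cT$.

It remains to check the hypothesis of the implicit function theorem for
$(\Phi,\mathrm{vol})$ in the variables $(g,c)$. The derivative at $(g_0,1,T_0)$ is
\[
 (k,r)\ \longmapsto\ \Big(\Ric'(k)-\frac12\mathcal L_{W'}g_0-rT_0,\ \
 \frac12\int_M\tr\,k\,dv_{g_0}\Big),
\]
where $W'$ is the derivative of $W$ in the direction $k$. This operator is Fredholm
of index zero, so it suffices to prove that it is injective.

Let $(k,r)$ lie in its kernel; then $k$ is smooth. Differentiating the Bianchi
identity and using \eqref{W}, we obtain
$\beta_{g_0}\Ric'(k)=-T_0(W',\,\cdot\,)$. Applying $\beta_{g_0}$ to the first
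component therefore yields $\nabla^*\nabla W'+T_0W'=0$. Thus $W'=0$ and
$\Ric'(k)=rT_0$. The function $\tr\,\Ric'(k)=\delta d\,\tr\,k+\delta\delta k$ has
integral zero, so $r=0$. Consequently, $k$ is a constant multiple of $g_0$, and the
second component forces $k=0$.
\end{proof}

\section{Examples}
\subsection{Fano hypersurfaces and flag manifolds}
Let $X\subset\C P^{m+1}$ be a smooth hypersurface of degree $d\le m+1$, with
$m\ge3$. Then $b_2(X)=1$. Normalize the Fubini--Study form to represent $2\pi$ times
the hyperplane class, and let $T$ be $m+2-d$ times the induced metric. By
Theorem~\ref{rigidity} and Yau's theorem, $T$ is the Ricci tensor of exactly one
Riemannian metric up to scale. By Theorem~\ref{existence}, every nearby symmetric
tensor, Hermitian or not, has a multiple which is a Ricci tensor.

On a flag manifold $G/K$ with a fixed invariant complex structure, all invariant
K\"ahler metrics have the same Ricci tensor, and each K\"ahler class contains one of
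them \cite[Ch.~8]{Besse}. Theorem~\ref{rigidity} shows that this tensor is the Ricci
tensor of no other metric. In particular, every solution is automatically
$G$-invariant. For $\mathrm{SU}(3)/T^2$, the solutions form a two-parameter family,
so the condition $b_2=1$ cannot be dropped from the uniqueness assertion in
Theorem~\ref{existence}.

\subsection{Non integrable structures on projective space}
Let $\rho$ be the Ricci form of the Fubini--Study metric on $\C P^m$, $m\ge2$. For an
almost complex structure $J$ compatible with $\rho$, set
$T_J=\rho(\,\cdot\,,J\,\cdot\,)$. The Chern classes do not depend on $J$, so
Assumption~\ref{setting} holds. By Theorem~\ref{rigidity} and Yau's theorem,
\[
 T_J\ \text{ is a Ricci tensor}\quad\Longleftrightarrow\quad J\ \text{ is integrable}.
\]
If $J$ is close to the standard structure, Theorem~\ref{existence} nevertheless
provides a solution of $\Ric(g)=cT_J$. For non integrable $J$, the constant $c$ is
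strictly smaller than $1$.

\subsection{Ellipsoids}
Theorems~\ref{convex} and \ref{existence} apply to every ellipsoid of dimension
$n\ge3$, whatever the ratios of its axes. Its Ricci tensor $T$ determines the metric
up to scale, and $c=1$ is the largest constant for which $\Ric(g)=cT$ is solvable.
Here, as in the K\"ahler case, our method says nothing about solutions with $c<1$ far
away from $g_0$, since $u_g$ is then negative.

\end{document}
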